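\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\NC}{\mathsf{NC}^0}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\hi}{\operatorname{top}}
\newcommand{\one}{\mathbb{I}}

\title{Low-density graph codes that are as hard as random codes,\\ and linear-stretch cryptography in $\AC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct low-density generator matrix (LDGM) codes that contain a prescribed dense code. Given a code of dimension $k$, the direct sum of polynomially many copies of it lies, up to a fixed scalar, in a code of arbitrarily small constant rate whose generator matrix has $O(\log k)$ nonzero entries in each row and column. We use this nesting to obtain cryptography with linear stretch in constant depth from standard, polynomial hardness assumptions. First, learning parity with noise (LPN), at any constant noise rate, yields a publicly keyed pseudorandom generator with linear stretch, locality $O(\log n\log\log n)$ and circuit depth three. Second, worst-case lattice assumptions yield collision-resistant hashing in $\AC$ that compresses by any constant factor. Third, learning with errors (LWE) in dimension $n^{\Omega(1)}$ reduces to a structured sparse instance with $n$ equations of weight $O(\log n)$. Earlier reductions need weight $n^{\Omega(1)}$ for this dimension. Under subexponential LPN, the locality of the generator drops to $O(\log\log n)$. Constant locality remains open.
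\end{abstract}

\noindent{\bf Keywords:} Low-density generator matrix code; nested codes; learning parity with noise; learning with errors; pseudorandom generator; collision-resistant hashing; constant-depth circuits; rectangular matrix multiplication.

\section{Introduction}

The difficulty of decoding random linear codes is one of the main sources of hardness in cryptography. The LPN~\cite{BFKL} and LWE~\cite{Regev} assumptions both assert that a noisy codeword of such a code looks like a uniform string. A noisy codeword can be described with fewer bits than it occupies, so these assumptions lead naturally to pseudorandom generators that lengthen their seed by a constant factor. The generator matrix is dense, however, and each output bit depends on polynomially many seed bits.

If the matrix is sparse, then each output bit can be computed locally, but hardness has so far had to be assumed separately, or derived from superpolynomial hardness of the dense problem. This has left a basic gap in the theory of parallel cryptography. Under standard polynomial hardness assumptions, the known generators in $\AC$ add only $o(n)$ bits to an $n$-bit seed, and the known hash functions in $\AC$ remove only $o(n)$ bits. This paper closes that gap, by placing many copies of a dense code inside a single sparse code of low rate.

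\subsection{Previous and ongoing work}

Impagliazzo and Naor~\cite{IN} gave a generator in $\AC$ with sublinear stretch from the subset sum problem. Applebaum, Ishai and Kushilevitz~\cite{AIK06} obtained generators and collision-resistant hash functions in $\NC$ from a wide range of standard assumptions, again with sublinear stretch or shrinkage. Viola~\cite{Viola} showed that black-box constructions from one-way functions, with nonadaptive queries and $\AC$ post-processing, cannot have linear stretch.

Linear stretch is known in two other settings. One may assume hardness of a problem that is already local, such as Alekhnovich's sparse version of LPN~\cite{Alek,AIK08} or the inversion of random local functions~\cite{App13}. Local hash functions with linear shrinkage are likewise known from assumptions on sparse codes~\cite{AHIKV}. Alternatively, one may assume subexponential hardness and work with seeds of polylogarithmic length, as in Kharitonov~\cite{Khar}. The resulting security is at most quasi-polynomial.

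A second line of work reduces dense noisy equations to sparse ones. Jain, Lin and Saha~\cite{JLS} reduced LWE in dimension $k$ to equations of weight $k$. Bangachev, Bresler, Tiegel and Vaikuntanathan~\cite{BBTV} reached equations of weight $d$ in $n$ variables, with uniformly random supports, from dense dimension about $d\log n$. They also observed an entropy barrier: a reduction that rewrites each dense equation as one sparse equation cannot start from a much larger dimension. Such reductions need weight $n^{\Omega(1)}$ under polynomial hardness, and polylogarithmic weight under subexponential hardness.

Our algebraic tool comes from rectangular matrix multiplication. Coppersmith~\cite{Cop} multiplied thin matrices using tensor powers of an identity of Sch\"onhage~\cite{Sch}. Alman and Vassilevska Williams~\cite{AVW} recently pruned this recursion. For thin products of inner dimension $k$ and any fixed $\epsilon>0$, they obtain a data structure that is smaller than the product and returns any entry in time $O(k^\epsilon)$. Karingula and Lovett~\cite{KL} gave a simplified treatment based on the $2\times3$ case of the identity. We use that case, and the expansion in Lemma~\ref{lem:expand} is the one underlying these algorithms.

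\subsection{Our contributions}

We show that the correction terms in this expansion can be collected so that each entry of the product is a combination of only $O(\log k)$ stored values. The number of stored values is a small constant fraction of the number of entries. We then replace the stored values by independent random symbols. The result is a sparse code that contains the dense one and therefore inherits its hardness. The entropy barrier does not apply, because one dense matrix is shared by many blocks of equations.

As consequences, we obtain a linear-stretch generator in $\AC$ from polynomial hardness of LPN, and a linear-shrinkage hash function in $\AC$ from polynomial hardness of lattice problems. We know of no earlier construction of either primitive from a standard polynomial assumption. For sparse equations, the weight needed falls from $n^{\Omega(1)}$ to $O(\log n)$ for polynomially hard LWE, and from polylogarithmic to $O(\log\log n)$ for subexponentially hard LPN. Unlike those of~\cite{BBTV}, our sparse matrices have a structured support, and the number of equations is only a large constant times the number of variables.

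Section~\ref{sec:back} gives definitions. Section~\ref{sec:constr} describes the codes and states two nesting theorems, and Section~\ref{sec:crypto} derives the cryptographic results from them. The theorems are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Section~\ref{sec:disc} discusses what remains open, and the appendices prove two auxiliary lemmas.

\section{Background}\label{sec:back}

Logarithms are to base two, $h$ is the binary entropy function, and $\one[\cdot]$ is an indicator. Two distributions are \emph{indistinguishable} if every polynomial-size circuit family has negligible advantage in telling them apart.

\subsection{Hardness assumptions}

\noindent{\bf Noisy linear equations:} Let $A\in\Z_q^{M\times k}$, $s\in\Z_q^k$ and $u\in\Z_q^M$ be uniform, and let $e$ have independent entries with distribution $\chi$. The \emph{LWE assumption} for $(q,\chi)$ says that $(A,As+e)$ and $(A,u)$ are indistinguishable for every polynomial $M=M(k)$. The \emph{LPN assumption} with noise rate $\mu<\frac12$ is the case $q=2$, $\chi=\Ber(\mu)$. \emph{Subexponential LPN} says that for some $c>0$ and all large $k$, circuits of size $2^{k^c}$ have advantage at most $2^{-k^c}$ whenever $M\le2^{k^c}$. Since noise can always be added, we may take $\mu$ to be a dyadic rational.

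\medskip
\noindent{\bf Short solutions:} The \emph{SIS assumption} concerns polynomially bounded $M$ and $\beta$, and a polynomially bounded prime $q\ge\beta k$. It says that, given a uniform $A\in\Z_q^{M\times k}$, polynomial-size circuits have negligible probability of finding a nonzero $z\in\Z^M$ with $\|z\|_2\le\beta$ and $z^TA=0\pmod q$. It follows from the worst-case hardness of approximating the shortest independent vectors problem within polynomial factors~\cite{Ajtai,MR,GPV}.

\subsection{Local functions and sparse codes}

A function has \emph{locality} $d$ if each output bit depends on at most $d$ input bits. The class $\NC$ consists of functions of constant locality. The class $\AC$ consists of functions with constant-depth, polynomial-size circuits of unbounded fan-in AND and OR gates and negations.

Our primitives are \emph{publicly keyed}: a randomized polynomial-time algorithm produces a circuit $\Gamma$ on $n$ input bits, and the adversary is given $\Gamma$. Bounds on depth and locality refer to $\Gamma$, and hold for every key. It is a \emph{pseudorandom generator} if $(\Gamma,\Gamma(x))$, with $x$ uniform, is indistinguishable from $\Gamma$ paired with a uniform string of the output length. It is \emph{collision resistant} if polynomial-size circuits have negligible probability of finding two inputs with the same image.

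A matrix $G\in R^{N\times K}$ over a commutative ring $R$ generates the code $\{Gr:r\in R^K\}$. We call the entries of $r$ information symbols. The \emph{weight} of a row or column is its number of nonzero entries.

\section{Nesting dense codes in sparse codes}\label{sec:constr}

We first describe the construction, and then state its properties.

\subsection{Construction}

Fix integers $m\ge1$, $L\ge m$ and $I\ge1$, and put $k=2^m$. Let $\Sigma=\{0,1\}\times\{0,1,2\}$, and let $W_\ell$ be the set of strings in $(\Sigma\cup\{*\})^L$ with exactly $\ell$ stars. Thus $|W_\ell|=\binom L\ell6^{L-\ell}$. We write $w\in W_m$ as $(Q,i,j)$. Here $Q$ is the set of star positions, while $i\in\{0,1\}^{L-m}$ and $j\in\{0,1,2\}^{L-m}$ list the first and second components of the other symbols, from left to right. For $p\in Q$ and $c\in\Sigma$, let $w^{p\to c}\in W_{m-1}$ be the result of replacing the star at $p$ by $c$.

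\medskip
\noindent{\bf The dense code:} Let $M=I2^{L-m}$ and $J=\binom Lm3^{L-m}$. Take any $A\in R^{M\times k}$, and index its rows as $a_{t,i}$, with $t\in[I]$ and $i\in\{0,1\}^{L-m}$. For a family $S=(s_{Q,j})$ of $J$ vectors in $R^k$, define $Y=Y(S)$ by
\begin{equation}\label{eq:Y}
Y(t,w)=\langle a_{t,i},s_{Q,j}\rangle,\qquad t\in[I],\quad w=(Q,i,j)\in W_m .
\end{equation}
This word has length $N=I|W_m|=MJ$. Up to the order of coordinates, it is the concatenation of the $J$ blocks $As_{Q,j}$.

\medskip
\noindent{\bf The multipliers:} For $\tau\in\{1,2\}$ and $(x,y)\in\Sigma$, let $E_\tau(x,y)=(-1)^x\,\one[y=\tau]$. For each $m$-set $Q\subseteq[L]$, identify $\{1,2\}^Q$ with $[k]$ in lexicographic order. Define $f_t:\Sigma^L\to R$ by
\begin{equation}\label{eq:f}
f_t(z)=\sum_{|Q|=m}\ \sum_{\tau\in\{1,2\}^Q}a_{t,\,i(z,Q)}[\tau]\prod_{p\in Q}E_{\tau_p}(z_p),
\end{equation}
where $i(z,Q)$ lists the first components of $z$ outside $Q$. For a string $u$ with any number of stars, let $f_t[u]$ be the sum of $f_t(z)$ over all $z$ obtained by replacing each star with $(0,0)$ or $(1,0)$.

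\medskip
\noindent{\bf The sparse codes:} The matrix $G$ has an information symbol $\sigma(w)$ for each $w\in W_m$, and a symbol $\theta(t,w')$ for each $t\in[I]$ and $w'\in W_{m-1}$. For $r=(\sigma,\theta)$ and $w=(Q,i,j)$, set
\begin{equation}\label{eq:G}
(Gr)(t,w)=f_t[w]\,\sigma(w)+\sum_{p\in Q}\sum_{c\in\Sigma}\theta(t,w^{p\to c}).
\end{equation}
A variant $G'$ has $m$ symbols $\theta(t,w',\ell)$, $0\le\ell<m$, in place of each $\theta(t,w')$. Writing $\ell(w,p)$ for the number of stars of $w$ to the left of $p$, set
\begin{equation}\label{eq:Gp}
(G'r)(t,w)=f_t[w]\,\sigma(w)+\sum_{p\in Q}\sum_{c\in\Sigma}\theta\big(t,w^{p\to c},\ell(w,p)\big).
\end{equation}
In both matrices, only one entry in each row depends on $A$.

\subsection{Main results}

Fix $\rho\in(0,1)$ and let $I=\lceil2/\rho\rceil$. Implied constants may depend on $\rho$. Our first theorem gives nesting at polynomial length, up to the scalar $\Delta=\operatorname{lcm}(1,\dots,m)$.

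\begin{theorem}\label{thm:one}
Let $k=2^m$ and $L=m+\lceil12m/\rho\rceil$. For every commutative ring $R$ and every $A\in R^{M\times k}$, the following hold.
\begin{enumerate}
\item[(a)] The matrix $G$ has $N=k^{\Theta(1)}$ rows and at most $\rho N$ columns. Its row weights are at most $6m+1$, and its column weights are $O(m)$. It can be computed from $A$ with $N^{O(1)}$ ring operations.
\item[(b)] For every $S$, there is an $r$ with $Gr=\Delta\cdot Y(S)$.
\end{enumerate}
\end{theorem}

The scalar is harmless in a field of characteristic larger than $m$, but it vanishes in $\F_2$. Our second theorem removes it, at the cost of quasi-polynomial length.

\begin{theorem}\label{thm:two}
Let $k=2^m$ and $L=m+\lceil12m^2/\rho\rceil$. For every commutative ring $R$ and every $A\in R^{M\times k}$, the matrix $G'$ has $N=2^{O(m^2)}$ rows and at most $\rho N$ columns. Its row weights are at most $6m+1$, its column weights are $O(m^2)$, and it can be computed with $N^{O(1)}$ ring operations. For every $S$, there is an $r$ with $G'r=Y(S)$.
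\end{theorem}

Both the rate bound and the nesting are preserved when we form a block-diagonal matrix from several copies of $G$ or $G'$, all built from the same $A$. This only increases the number $J$ of dense blocks.

\section{Consequences for cryptography}\label{sec:crypto}

We apply the two theorems to sparse equations, to pseudorandom generation, and to hashing.

\subsection{Hardness of sparse equations}

A word of the dense code can be turned into a uniform word of the sparse code by adding a uniform sparse codeword. This re-randomization step also appears in~\cite{BBTV}.

\begin{corollary}\label{cor:sparse}
Fix $\rho\in(0,1)$. In each case below there is an efficiently samplable matrix $\widetilde G$, with at most $\rho$ times as many columns as rows, such that $(\widetilde G,\widetilde Gr+e)$ is indistinguishable from $(\widetilde G,u)$. Here $r$ and $u$ are uniform, and $e$ has the noise distribution of the assumption.
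\begin{enumerate}
\item[(a)] Assume LWE in dimension $k=2^m$ with a prime modulus $q>m$. Then $\widetilde G$ has $n=k^{\Theta(1)}$ rows, and row and column weights $O(\log n)$.
\item[(b)] Assume subexponential LPN. Then $\widetilde G$ is binary, with $(1+o(1))n$ rows and row weights $O(\log\log n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), let $\widetilde G$ be the matrix $G$ of Theorem~\ref{thm:one} for a uniform $A$. A hybrid argument over the $J$ blocks shows that $(A,Y(S)+e)$, with $S$ uniform, is indistinguishable from $(A,u)$. Given a challenge $(A,y)$, output $(G,y+Gr)$ for a uniform $r$. If $y$ is uniform, then so is $y+Gr$. If $y=Y(S)+e$, then $Y(S)=Gr_0$ for some $r_0=r_0(A,S)$, because $\Delta$ is invertible. Hence $y+Gr=G(r+r_0)+e$, where $r+r_0$ is uniform and independent of $(A,e)$.

For (b), let $k$ be the least power of two with $k^c\ge\log^2n$, so that $m=O(\log\log n)$. The matrix $G'$ of Theorem~\ref{thm:two} has $N=n^{o(1)}$ rows, and $M\le2^{k^c}$. Take $\lceil n/N\rceil$ diagonal copies of $G'$ and apply the same reduction. A circuit of size $n^{O(1)}$ has advantage $O(n2^{-\log^2n})$.
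\end{proof}

\subsection{Pseudorandom generation}

\subsubsection{Problem formulation}

We want a generator from $n$ bits to $(1+\gamma)n$ bits, for a constant $\gamma>0$. Two further ingredients are needed. The first is a local way of producing noise that consumes little more than its entropy. Following an idea of~\cite{AIK08}, we extract the unused randomness and output it.

\begin{lemma}\label{lem:noise}
For every dyadic $\mu\in(0,\frac12)$ and $\delta\in(0,1)$, there is a constant $C$ with the following property. For all large $\nu$, one can construct in polynomial time a map $\Phi:\{0,1\}^{n_1}\to\{0,1\}^\nu\times\{0,1\}^{n_2}$ of locality at most $C$, with
\[
n_1\le C\nu\qquad\text{and}\qquad n_1-n_2\le(h(\mu)+\delta)\nu .
\]
On a uniform input, its output is within statistical distance $2^{-\Omega(\nu)}$ of $\Ber(\mu)^{\nu}\times\Ber(\frac12)^{n_2}$.
\end{lemma}

The second ingredient deals with the scalar $\Delta$. We will work modulo a power of two and discard the low digits, so we need a version of LPN over such rings. Reductions of this kind are known~\cite{LWYY}.

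\begin{lemma}\label{lem:ring}
Let $A\in\{0,1\}^{M\times k}$ and $s_1,\dots,s_J\in\{0,\dots,2^b-1\}^k$ be uniform. Let the entries of $e_1,\dots,e_J\in\{0,\dots,2^b-1\}^M$ have independent $\Ber(\mu)$ binary digits. A circuit that, given $A$, distinguishes $(As_j+e_j\bmod2^b)_{j\le J}$ from uniform with advantage $\epsilon$ yields an LPN distinguisher with advantage $\epsilon/(bJ)$. Its size grows by a polynomial in $b,J,M,k$.
\end{lemma}

\noindent These lemmas are proved in Appendices~\ref{app:noise} and~\ref{app:ring}.

\subsubsection{Procedure for generation}

Put $\delta=(1-h(\mu))/4$ and $\rho=\delta/2$. For $m\ge2$, let $b=\lfloor\log m\rfloor$, so that $\Delta$ is $2^b$ times an odd number. Let $R=\Z/2^{2b}\Z$. For $x\in R$, let $\hi(x)\in\Z/2^b\Z$ be the number formed by its $b$ most significant digits.

\medskip
\noindent{\bf Step \#1, Key generation:} Given $n$, choose the largest $m$ for which $b$ times the length in Theorem~\ref{thm:one} is at most $\sqrt n$. Then $m=\Theta(\log n)$ and $k=n^{\Omega(1)}$. Draw $A\in\{0,1\}^{M\times k}$ uniformly and regard it as a matrix over $R$. Form $\widetilde G\in R^{N\times K}$ from diagonal copies of $G$, using as many as possible subject to $(C+1)\nu\le n$, where $\nu=bN$. Thus $K\le\rho N$ and $\nu=\Omega(n)$.

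\medskip
\noindent{\bf Step \#2, Noise generation:} Apply $\Phi$ to $n_1$ seed bits to obtain $(e,z)$. Read the $\nu$ bits of $e$ as $N$ numbers with $b$ digits each.

\medskip
\noindent{\bf Step \#3, Encoding:} Read $2bK$ further seed bits as $r\in R^K$, and compute
\[
y=\hi(\widetilde Gr)+e\pmod{2^b}.
\]
Output $y$, $z$, and all unused seed bits.

\begin{corollary}\label{cor:prg}
Fix $\mu\in(0,\frac12)$. There is a constant $\gamma>0$ for which the following hold.
\begin{enumerate}
\item[(a)] Under the LPN assumption, there is a publicly keyed pseudorandom generator from $n$ bits to at least $(1+\gamma)n$ bits. It has locality $O(\log n\log\log n)$ and polynomial-size circuits of depth three.
\item[(b)] Under subexponential LPN, the same generator is secure against circuits of size $2^{n^{\Omega(1)}}$. There is also a generator with the same stretch and locality $O(\log\log n)$ that is secure against polynomial-size circuits.
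\end{enumerate}
\end{corollary}

\begin{proof}
\emph{Stretch.} We have $2bK\le\delta\nu$, so the procedure reads at most $(C+1)\nu\le n$ seed bits. The output is longer than the seed by
\[
\nu+n_2-n_1-2bK\ \ge\ (1-h(\mu)-2\delta)\nu\ =\ 2\delta\nu\ =\ \Omega(n).
\]

\emph{Security.} By Lemma~\ref{lem:noise}, at a cost of $2^{-\Omega(n)}$ we may take $e$ to have independent $\Ber(\mu)$ digits and $z$ to be uniform and independent of $e$. Draw independent secrets $S$ as in Lemma~\ref{lem:ring}, one for each dense block. Since $\Delta/2^b$ is a unit of $R$, Theorem~\ref{thm:one} gives $r_0=r_0(A,S)$ with $\widetilde Gr_0=2^bY(S)$. Replacing $r$ by $r+r_0$ does not change the joint distribution of the key and the output. Adding a multiple of $2^b$ does not affect the low digits, so
\[
\hi\big(\widetilde G(r+r_0)\big)+e=\hi(\widetilde Gr)+\big(Y(S)+e\big)\pmod{2^b}.
\]
Here $r$ is independent of $(A,S,e)$, and $\widetilde G$ is efficiently computable from $A$. By Lemma~\ref{lem:ring}, we may replace $Y(S)+e$ by a uniform vector, which makes $y$ uniform. All losses in the reduction are polynomial in $n$, and $k=n^{\Omega(1)}$. This proves security in (a) and the first claim of (b).

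\emph{Locality and depth.} A digit of $y$ depends on at most $6m+1$ symbols of $r$ and on $b$ noise bits. Its locality is therefore $O(mb)=O(\log n\log\log n)$. Split the $6m+1$ terms of~\eqref{eq:G} into $b$ groups of nearly equal size. The sum of one group depends on $O(m)=O(\log n)$ seed bits. A digit of $y$ is a function of the $2b^2$ digits of these sums and of $b$ noise bits, hence of $O(\log n)$ intermediate bits. Write this function in disjunctive normal form. Write each intermediate bit and its negation in conjunctive normal form. Merging the two layers of AND gates gives a polynomial-size circuit of depth three.

For the last claim, use diagonal copies of the binary matrix $G'$ from Corollary~\ref{cor:sparse}(b), take $\nu=N$, and output $y=\widetilde Gr+e$ in Step~\#3. The count of bits above still applies. Security follows from Corollary~\ref{cor:sparse}(b) and Lemma~\ref{lem:noise}, and the locality is $6m+O(1)=O(\log\log n)$.
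\end{proof}

Composing a constant number of independently keyed generators from (a) gives any constant stretch factor in $\AC$, with polylogarithmic locality.

\subsection{Collision-resistant hashing}

\subsubsection{Problem formulation}

Given a constant $\kappa\in(0,1)$, we want to hash $n$ bits to at most $\kappa n$ bits. Ajtai's function~\cite{Ajtai} multiplies a short vector by the transpose of a dense matrix. We use the transpose of $G$, whose kernel is contained in that of the dense code.

\subsubsection{Procedure for hashing}

\noindent{\bf Step \#1, Key generation:} Put $\rho=\kappa/4$, and choose the largest $m$ for which $N\le\sqrt n$ in Theorem~\ref{thm:one}. Let $B$ be the least power of two with $B\ge kM$, and let $q$ be a prime in $[B^2,2B^2]$. Draw $A\in\Z_q^{M\times k}$ uniformly and form $G$.

\medskip
\noindent{\bf Step \#2, Compression:} Split the input into vectors $x\in\{0,\dots,B-1\}^N$, padding the last one with zeros. Output $G^Tx\bmod q$ for each of them.

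\begin{corollary}\label{cor:hash}
Under the SIS assumption, for every $\kappa\in(0,1)$ there is a publicly keyed collision-resistant hash function from $n$ bits to at most $\kappa n$ bits. It has locality $O(\log^2n)$ and lies in $\AC$.
\end{corollary}

\begin{proof}
Each vector of $N\log B$ input bits produces at most $\rho N(2\log B+1)\le3\rho N\log B$ output bits. The total is at most $3\rho(n+N\log B)\le\kappa n$ for large $n$.

A collision gives a nonzero $z\in\Z^N$ with $\|z\|_\infty<B$ and $z^TG=0\pmod q$. Since $q>m$, Theorem~\ref{thm:one} implies $z^TY(S)=0\pmod q$ for every $S$. Letting one secret $s_{Q,j}$ vary while the others are zero shows that every block $z_{Q,j}\in\Z^M$ satisfies $z_{Q,j}^TA=0\pmod q$. Some block is nonzero, and its Euclidean norm is at most $\beta=B\sqrt M$. As $q\ge BkM\ge\beta k$, this block solves SIS.

Each output symbol is a sum modulo $q$ of $O(\log n)$ terms, and each term is a function of one input digit of $O(\log n)$ bits. This gives the locality. The terms, and the final reduction modulo $q$, can be computed from polynomial-size truth tables. The sum of $O(\log n)$ integers can be computed in $\AC$~\cite{Vollmer}.
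\end{proof}

\section{Proof of nesting at polynomial length}\label{sec:proof1}

We now prove Theorem~\ref{thm:one}. We write each entry of $Y$ as a signed sum of products, and then show how to collect all but one of them.

\subsection{Set-up}

Alongside $E_1$ and $E_2$, define functions on $\Sigma$ by
\[
F_\tau(x,y)=\one[x=0]\,\big(\one[y=\tau]-\one[y=0]\big),\qquad\tau\in\{1,2\}.
\]
For $\phi,\psi:\Sigma\to R$, let
\[
\lambda(\phi)=\phi(0,0)+\phi(1,0),\qquad\lambda'(\psi)=\psi(0,0)+\psi(0,1)+\psi(0,2),
\]
and let $D(\phi,\psi)=\sum_{c\in\Sigma}\phi(c)\psi(c)-\lambda(\phi)\lambda'(\psi)$. The following is the $2\times3$ case of Sch\"onhage's identity~\cite{Sch,KL}.

\begin{lemma}\label{lem:base}
If $\phi(x,y)$ depends only on $x$ and $\psi(x,y)$ depends only on $y$, then
\[
D(\phi,\psi)=D(\phi,F_\tau)=D(E_\tau,\psi)=0\qquad\text{and}\qquad D(E_\tau,F_{\tau'})=\one[\tau=\tau'].
\]
\end{lemma}

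\begin{proof}
The sum $\sum_c\phi(c)\psi(c)$ factors as $\lambda(\phi)\lambda'(\psi)$, which gives the first equality. The function $E_\tau$ sums to zero over $x$ for each $y$, and $F_\tau$ sums to zero over $y$ for each $x$. Hence $\lambda(E_\tau)=\lambda'(F_\tau)=0$ and $\sum_c\phi(c)F_\tau(c)=\sum_cE_\tau(c)\psi(c)=0$. Finally, $\sum_cE_\tau(c)F_{\tau'}(c)=F_{\tau'}(0,\tau)=\one[\tau=\tau']$.
\end{proof}

\subsection{Expansion of the dense codeword}

Given $S$, define the counterpart of~\eqref{eq:f} by
\[
g(z)=\sum_{|Q|=m}\ \sum_{\tau\in\{1,2\}^Q}s_{Q,\,j(z,Q)}[\tau]\prod_{p\in Q}F_{\tau_p}(z_p),
\]
where $j(z,Q)$ lists the second components of $z$ outside $Q$. Let $g[u]$ be the sum of $g(z)$ over all $z$ obtained by replacing each star of $u$ with $(0,0)$, $(0,1)$ or $(0,2)$. Write $|u|$ for the number of stars in $u$. Write $u\preceq w$ if $u$ is obtained from $w$ by replacing some of its stars, possibly none, with symbols of $\Sigma$. Set
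\[
\pi_t(u)=(-1)^{|u|}f_t[u]\,g[u].
\]

\begin{lemma}\label{lem:expand}
For every $t\in[I]$ and $w\in W_m$, we have $Y(t,w)=\sum_{u\preceq w}\pi_t(u)$.
\end{lemma}

\begin{proof}
Let $w=(Q,i,j)$. The right side is bilinear in $(f_t,g)$. If $f_t$ and $g$ are replaced by product functions $\prod_p\phi_p(z_p)$ and $\prod_p\psi_p(z_p)$, it equals
\begin{equation}\label{eq:prod}
\prod_{p\in Q}D(\phi_p,\psi_p)\ \prod_{p\notin Q}\phi_p(w_p)\psi_p(w_p).
\end{equation}
Indeed, each star of $w$ is either replaced by some $c$, contributing $\phi_p(c)\psi_p(c)$, or retained, contributing $-\lambda(\phi_p)\lambda'(\psi_p)$.

Now $f_t$ is a combination of product functions indexed by $(Q',\tau,i')$, with coefficients $a_{t,i'}[\tau]$. Such a function has $\phi_p=E_{\tau_p}$ for $p\in Q'$. Its other factors are indicators that the first components spell $i'$. Similarly, $g$ is a combination of product functions indexed by $(Q'',\tau',j')$, with coefficients $s_{Q'',j'}[\tau']$, whose factors outside $Q''$ depend only on second components.

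By Lemma~\ref{lem:base}, the first product in~\eqref{eq:prod} vanishes unless $Q\subseteq Q'\cap Q''$. All three sets have size $m$, so this forces $Q'=Q''=Q$, and the first product is then $\one[\tau=\tau']$. The second product is then $\one[i'=i]\,\one[j'=j]$. The total is $\sum_\tau a_{t,i}[\tau]\,s_{Q,j}[\tau]=Y(t,w)$.
\end{proof}

\subsection{Collecting the correction terms}

Define information symbols by
\[
\sigma(w)=(-1)^m\Delta\,g[w],\qquad
\theta(t,w')=\sum_{u\preceq w'}\frac{\Delta}{m-|u|}\,\pi_t(u).
\]
For $w'\in W_{m-1}$ we have $1\le m-|u|\le m$, so each quotient is an integer. Note that $\sigma$ does not depend on $t$.

The first term of~\eqref{eq:G} equals $\Delta\pi_t(w)$. Consider any $u\preceq w$ with $u\ne w$. We have $u\preceq w^{p\to c}$ exactly when $p$ is one of the $m-|u|$ stars of $w$ that are replaced in $u$, and $c=u_p$. Thus $\pi_t(u)$ occurs in exactly $m-|u|$ of the symbols $\theta(t,w^{p\to c})$, with total coefficient $\Delta$. By Lemma~\ref{lem:expand},
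\[
(Gr)(t,w)=\Delta\sum_{u\preceq w}\pi_t(u)=\Delta\,Y(t,w).
\]
This proves part (b).

\subsection{Rate and degrees}

Since $|W_{m-1}|/|W_m|=6m/(L-m+1)$, the ratio of columns to rows in $G$ is
\[
\frac{|W_m|+I|W_{m-1}|}{I|W_m|}=\frac1I+\frac{6m}{L-m+1}\le\rho .
\]
The length satisfies $6^{L-m}\le N\le I7^L$, so $N=k^{\Theta(1)}$. Each row has at most $6m+1$ nonzero entries. The symbol $\sigma(w)$ occurs in at most $I$ rows. The symbol $\theta(t,w')$ occurs in $L-m+1$ rows, one for each position of $w'$ that can be turned into a star. Finally, all the multipliers $f_t[w]$ can be computed directly from~\eqref{eq:f} with $2^{O(L)}=N^{O(1)}$ operations. This proves part (a). \qed

\section{Proof of nesting without a scalar}\label{sec:proof2}

For Theorem~\ref{thm:two}, we assign each correction term to a single symbol, so that no division is needed. Let $\sigma(w)=(-1)^mg[w]$. Let $\theta(t,w',\ell)$ be the sum of $\pi_t(u)$ over those $u\preceq w'$ that retain the $\ell$ leftmost stars of $w'$.

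Consider $u\preceq w$ with $u\ne w$. The term $\pi_t(u)$ occurs in $\theta(t,w^{p\to c},\ell(w,p))$ exactly when $u_p=c$ and $u$ retains every star of $w$ to the left of $p$. This holds for exactly one pair $(p,c)$, namely when $p$ is the leftmost star of $w$ replaced in $u$. Equation~\eqref{eq:Gp} and Lemma~\ref{lem:expand} therefore give $G'r=Y(S)$.

The ratio of columns to rows is now $1/I+6m^2/(L-m+1)\le\rho$. The bounds on the length, weights and running time follow as before, with $L=O(m^2)$. \qed

\section{Discussion}\label{sec:disc}

We have shown that many copies of a dense code fit inside a low-rate code with logarithmic degrees. As a result, the polynomial hardness of LPN and SIS suffices for linear stretch and linear shrinkage in $\AC$.

Three limitations remain. First, the locality is not constant. Linear stretch in $\NC$ from standard LPN is still open, as is the related goal of constant computational overhead~\cite{IKOS}. The argument of Corollary~\ref{cor:prg} would give both for generators if Theorem~\ref{thm:two} held over $\F_2$ with constant row weight and polynomial length. Second, our generator has a public key that is sampled in polynomial time, and we do not know how to compute the multipliers $f_t[w]$ from $A$ in $\AC$. Third, the support of our matrices is structured. Our results do not establish the hardness of the uniformly random sparse ensemble with few equations, a question raised in~\cite{BBTV}.

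\appendix

\section{Proof of Lemma~\ref{lem:noise}}\label{app:noise}

We use the following consequence of explicit expander codes~\cite{SS}, obtained by deleting columns to adjust the length. For every $\eta'>0$ there are constants $d_0$ and $\xi>0$ such that, for all large $\ell$, one can construct in polynomial time a binary matrix with $\ell$ columns, at most $\eta'\ell$ rows and column weights at most $d_0$, in which any set of at most $\xi\ell$ columns is linearly independent.

Write $\mu=a/2^d$ with $d\ge2$, and put $\eta=\delta/4$. Take $d_0$ and $\xi$ for $\eta'=\eta/d$. Let $B\ge1/\eta$ be a constant to be chosen, and let $t=\lfloor(d-h(\mu)-\eta)B\rfloor$.

A block of $dB$ uniform bits determines a pattern $e\in\{0,1\}^B$ with distribution $P=\Ber(\mu)^B$, by comparing each group of $d$ bits with $a$. Partition the preimage of each pattern into classes of size $2^t$ and a remainder of size less than $2^t$. Call the block \emph{good} if it lies in a full class, and let its \emph{index} in $\{0,1\}^t$ be its position in that class. A bad block has index zero. Given its pattern and the event that it is good, a block has a uniform index. Moreover,
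\[
\Pr[\text{bad}]\le\sum_e\min\{P(e),2^{t-dB}\}\le2^{-\eta B/2}+\Pr\big[P(e)<2^{-(h(\mu)+\eta/2)B}\big].
\]
The second inequality holds because at most $2^{(h(\mu)+\eta/2)B}$ patterns have probability at least $2^{-(h(\mu)+\eta/2)B}$. By the law of large numbers, we can fix $B$ so that $\Pr[\text{bad}]\le\xi/2$.

Take $T=\lceil\nu/B\rceil$ independent blocks, and let $v\in\{0,1\}^{tT}$ be the concatenation of their indices. Let $H$ be the matrix above with $tT$ columns. It has at most $\eta BT$ rows. Using one further input bit for each row, form a vector $x$. The map $\Phi$ outputs the first $\nu$ pattern bits and $z=v+H^Tx$ over $\F_2$. Its locality is at most $dB+d_0$. Also $n_1=O(\nu)$, and for large $\nu$,
\[
n_1-n_2\le(dB-t+\eta B)T\le(h(\mu)+3\eta)BT\le(h(\mu)+\delta)\nu .
\]

The pattern bits have exactly the required distribution. By Hoeffding's inequality, at most $\xi T$ blocks are bad, except with probability $2^{-\Omega(\nu)}$. Condition on the patterns and on such a set of bad blocks. On the coordinates of the bad blocks, $H^Tx$ is uniform, since the corresponding columns of $H$ are independent. On the other coordinates, $v$ is uniform and independent of $x$. Hence $z$ is conditionally uniform. \qed

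\section{Proof of Lemma~\ref{lem:ring}}\label{app:ring}

Consider one block. Expand its secret and noise in binary digits, as $s=\sum_i2^is^{(i)}$ and $e=\sum_i2^ie^{(i)}$. With $u$ uniform in $(\Z/2^b\Z)^M$, define
\[
X_\ell=\sum_{i<\ell}2^i\big(As^{(i)}+e^{(i)}\big)+2^\ell u\pmod{2^b},\qquad0\le\ell\le b.
\]
Then $X_0$ is uniform and $X_b=As+e$. Given an LPN challenge $(A,y)$, sample the digits below $\ell$ and form
\[
\sum_{i<\ell}2^i\big(As^{(i)}+e^{(i)}\big)+2^\ell(y+2u)\pmod{2^b}.
\]
If $y$ is uniform in $\{0,1\}^M$, this vector is distributed as $X_\ell$. If $y=As^{(\ell)}+e^{(\ell)}\bmod2$, then $y$ differs from the integer vector $As^{(\ell)}+e^{(\ell)}$ by an even vector, which is absorbed by $2u$. The result is then distributed as $X_{\ell+1}$. All other blocks, whether real or uniform, can be sampled given $A$. Treating the blocks one after another gives $bJ$ hybrid steps, and one of them has advantage at least $\epsilon/(bJ)$. \qed

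\begin{thebibliography}{99}\small
\bibitem{Ajtai} M. Ajtai. Generating hard instances of lattice problems. In \emph{STOC}, 1996.
\bibitem{Alek} M. Alekhnovich. More on average case vs approximation complexity. In \emph{FOCS}, 2003.
\bibitem{AVW} J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{App13} B. Applebaum. Pseudorandom generators with long stretch and low locality from random local one-way functions. \emph{SIAM J. Comput.}, 42(5), 2013.
\bibitem{AHIKV} B. Applebaum, N. Haramaty, Y. Ishai, E. Kushilevitz and V. Vaikuntanathan. Low-complexity cryptographic hash functions. In \emph{ITCS}, 2017.
\bibitem{AIK06} B. Applebaum, Y. Ishai and E. Kushilevitz. Cryptography in $\NC$. \emph{SIAM J. Comput.}, 36(4), 2006.
\bibitem{AIK08} B. Applebaum, Y. Ishai and E. Kushilevitz. On pseudorandom generators with linear stretch in $\NC$. \emph{Comput. Complexity}, 17(1), 2008.
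\bibitem{BBTV} K. Bangachev, G. Bresler, S. Tiegel and V. Vaikuntanathan. Near-optimal time-sparsity trade-offs for solving noisy linear equations. In \emph{STOC}, 2025. arXiv:2411.12512.
\bibitem{BFKL} A. Blum, M. Furst, M. Kearns and R. Lipton. Cryptographic primitives based on hard learning problems. In \emph{CRYPTO}, 1993.
\bibitem{Cop} D. Coppersmith. Rapid multiplication of rectangular matrices. \emph{SIAM J. Comput.}, 11(3), 1982.
\bibitem{GPV} C. Gentry, C. Peikert and V. Vaikuntanathan. Trapdoors for hard lattices and new cryptographic constructions. In \emph{STOC}, 2008.
\bibitem{IN} R. Impagliazzo and M. Naor. Efficient cryptographic schemes provably as secure as subset sum. \emph{J. Cryptology}, 9(4), 1996.
\bibitem{IKOS} Y. Ishai, E. Kushilevitz, R. Ostrovsky and A. Sahai. Cryptography with constant computational overhead. In \emph{STOC}, 2008.
\bibitem{JLS} A. Jain, H. Lin and S. Saha. A systematic study of sparse LWE. In \emph{CRYPTO}, 2024.
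\bibitem{KL} S. R. Karingula and S. Lovett. A simplified proof of polynomial improvements for 3SUM and APSP. arXiv:2610.15663, 2026.
\bibitem{Khar} M. Kharitonov. Cryptographic hardness of distribution-specific learning. In \emph{STOC}, 1993.
\bibitem{LWYY} H. Liu, X. Wang, K. Yang and Y. Yu. The hardness of LPN over any integer ring and field for PCG applications. In \emph{EUROCRYPT}, 2024.
\bibitem{MR} D. Micciancio and O. Regev. Worst-case to average-case reductions based on Gaussian measures. \emph{SIAM J. Comput.}, 37(1), 2007.
\bibitem{Regev} O. Regev. On lattices, learning with errors, random linear codes, and cryptography. \emph{J. ACM}, 56(6), 2009.
\bibitem{Sch} A. Sch\"onhage. Partial and total matrix multiplication. \emph{SIAM J. Comput.}, 10(3), 1981.
\bibitem{SS} M. Sipser and D. Spielman. Expander codes. \emph{IEEE Trans. Inform. Theory}, 42(6), 1996.
\bibitem{Viola} E. Viola. On constructing parallel pseudorandom generators from one-way functions. In \emph{CCC}, 2005.
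\bibitem{Vollmer} H. Vollmer. \emph{Introduction to Circuit Complexity}. Springer, 1999.
\end{thebibliography}

\end{document}
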